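\documentclass[reqno]{amsart}

\usepackage{amsmath, amsfonts, amssymb, hyperref}

{\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
}
{\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
}

\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\trim}{trim}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Equality of Shifted Key Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $P$- and $Q$-key polynomials of Marberg and Scrimshaw are nonsymmetric versions of the Schur $P$- and $Q$-functions. We determine exactly when two of these polynomials are equal or proportional, and we find their leading terms. In particular, we prove the conjecture that distinct symmetric weak compositions give distinct $Q$-key polynomials, we give a unique indexing set for the $P$-key polynomials, and we decide which $Q$-key polynomials are multiples of $P$-key polynomials.
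\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Key polynomials occupy a central place in the combinatorics of the polynomial ring. They are the characters of the Demazure modules of the general linear group \cite{Dem74}, they include the Schur polynomials, and every Schubert polynomial is a sum of them \cite{RS95}. One of the first things one learns about them is that the key polynomial $\kappa_\delta$ has leading monomial $x^\delta$, so that different weak compositions $\delta$ give different polynomials.

Marberg and Scrimshaw \cite{MS23} introduced two shifted analogues, the \emph{$P$-key} and \emph{$Q$-key polynomials}. These include the Schur $P$- and $Q$-polynomials, and they were designed to serve as building blocks for the polynomials of Wyser and Yong \cite{WY17} that represent symplectic and orthogonal orbit closures in the flag variety. For these families, the question of which members are equal is left open in \cite{MS23}. It is conjectured there that the $Q$-key polynomials $\kappa^Q_\alpha$, where $\alpha$ runs over the rearrangements of self-conjugate partitions, are all distinct \cite[Conjecture~2.19]{MS23}. Coincidences are known to occur among the $P$-key polynomials, and no indexing set without repetitions is proposed. The same paper conjectures formulas for the leading terms in both families, as well as a criterion for a $Q$-key polynomial to be a multiple of a $P$-key polynomial \cite[Conjecture~2.49]{MS23}. Our purpose is to settle all of these questions.

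The argument that works for ordinary key polynomials cannot succeed here. Both families are linearly dependent, and two different members, such as
\[
\kappa^Q_{102}=2\kappa_{002}+2\kappa_{101}
\mbox{\ \ \ \ and\ \ \ \ }
\kappa^Q_{012}=2\kappa_{002}+2\kappa_{011},
\]
can involve exactly the same monomials. We will look instead at the expansion into key polynomials. Each shifted key polynomial comes from a labeled threshold graph, and we take this graph apart by repeatedly erasing the edges at a vertex of largest degree. Roughly speaking, our main result, Corollary~\ref{cor:classification}, says that the polynomial remembers two things at each stage, and nothing more: which vertex is about to lose its edges, and which vertices still have edges. In the $P$ case, the smallest of the latter vertices is forgotten.

The leading terms and the necessary conditions for equality are established in Section~\ref{sec:main}. These conditions only use the \emph{support} of a polynomial, meaning the set of key polynomials that appear in it. The technique of reading extreme elements of a support from successively trimmed shapes is used for skew Schur functions in \cite{McN08}, and we borrow the word ``trim'' from there. In Section~\ref{sec:sufficient} we show that our conditions are also sufficient. Section~\ref{sec:specialcases} spells out the consequences for $Q$-key polynomials, including the fact that they determine the Bruhat order on their indices. We do not address the corresponding equality question for the shifted atom polynomials of \cite{MS23}.

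\section{Preliminaries}\label{sec:prelims}

Our conventions for key polynomials are those of \cite{MS23,RS95}, and we refer to \cite{BB05} for the Bruhat and weak orders. We write $[n]=\{1,\ldots,n\}$ and $[m,n]=\{m,\ldots,n\}$.

\subsection{Key polynomials}
A \emph{weak composition} $\delta=(\delta_1,\delta_2,\ldots)$ is a sequence of nonnegative integers with finite sum. In examples we drop commas and trailing zeros. We let $\pos(\delta)=\{i : \delta_i>0\}$, and we write $\delta\preceq\varepsilon$ if $\delta_1+\cdots+\delta_k\leq\varepsilon_1+\cdots+\varepsilon_k$ for all $k$. This \emph{dominance order} is refined by lexicographic order.

The group $S_\infty$ generated by the transpositions $s_i=(i\ \,i+1)$ acts on weak compositions and on $\mathbb{Z}[x_1,x_2,\ldots]$. The operators
\begin{equation}\label{equ:pi}
\pi_i g=\frac{x_i}{x_i-x_{i+1}}\,g+\frac{x_{i+1}}{x_{i+1}-x_i}\,s_ig
\end{equation}
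are idempotent and satisfy the braid relations, so $\pi_w=\pi_{i_1}\cdots\pi_{i_l}$ can be defined using any reduced expression $w=s_{i_1}\cdots s_{i_l}$. We have $\pi_ig=g$ if and only if $g$ is symmetric in $x_i$ and $x_{i+1}$, and in that case $\pi_i$ commutes with multiplication by $g$.

If $\delta=w\lambda$ for a partition $\lambda$, the \emph{key polynomial} of $\delta$ is $\kappa_\delta=\pi_wx^\lambda$. It has nonnegative coefficients, and its lexicographically smallest monomial is $x^\delta$ \cite{RS95}. Let $s_i\circ\delta$ denote $s_i\delta$ if $\delta_i>\delta_{i+1}$, and $\delta$ otherwise. Then
\[
\pi_i\kappa_\delta=\kappa_{s_i\circ\delta}.
\]
The key polynomials form a basis of $\mathbb{Z}[x_1,x_2,\ldots]$. A polynomial $g$ is \emph{key-positive} if its coefficients in this basis are nonnegative, and its \emph{support} $\supp(g)$ is the set of those $\delta$ for which $\kappa_\delta$ has a nonzero coefficient. For key-positive $g$, we will repeatedly use three consequences of the facts above:
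\begin{itemize}
\item $x^\delta$ appears in $g$ for every $\delta\in\supp(g)$;
\item $\supp(\pi_ig)=\{s_i\circ\delta : \delta\in\supp(g)\}$;
\item $g$ is symmetric in $x_i$ and $x_{i+1}$ if and only if $\delta_i\leq\delta_{i+1}$ for all $\delta\in\supp(g)$.
\end{itemize}

\subsection{Threshold graphs}\label{sub:graphs}
Our graphs have the positive integers as their vertices, and have finitely many edges. Loops are allowed but multiple edges are not. The \emph{degree} $\deg(i)$ is the number of edges at $i$, with a loop counted once.

Let $\mu=(\mu_1>\cdots>\mu_r>0)$ be a strict partition, possibly empty. We define two graphs by listing their edges:
\begin{align*}
\Gamma^P_\mu&=\{cj : 1\leq c\leq r,\ c<j\leq h_c\}, &&\mbox{where } h_c=c+\mu_c;\\
\Gamma^Q_\mu&=\{cj : 1\leq c\leq r,\ c\leq j\leq h_c\}, &&\mbox{where } h_c=c+\mu_c-1.
\end{align*}
We write $\Gamma_\mu$ when a statement applies to both. Since $h_1\geq\cdots\geq h_r$, the graph $\Gamma_\mu$ is \emph{closed downwards}: if $ij$ is an edge with $i\leq j$, then so is $i'j'$ whenever $i'\leq i$, $j'\leq j$ and $i'\leq j'$, where we require $i'<j'$ in the $P$ case. Conversely, the edges of a graph that is closed downwards form a shifted Young diagram, so the graph equals $\Gamma_\mu$ for some $\mu$.

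For $i<j$, it follows that the transposition $(i\ j)$ sends the edges at $j$ injectively to edges at $i$. Thus the degrees of $\Gamma_\mu$ weakly decrease, and exchanging two vertices of equal degree is an automorphism. We call such vertices \emph{twins}.

A \emph{$P$-graph of type $\mu$} is a graph $w\Gamma^P_\mu$ with $w\in S_\infty$, and a \emph{$Q$-graph of type $\mu$} is a graph $w\Gamma^Q_\mu$. The $P$-graphs are the labeled threshold graphs of \cite{MP95}, and the $Q$-graphs are their analogues with loops. We will use the term \emph{threshold graph} for both kinds. As for weak compositions, we let $s_i\circ\Gamma$ denote $s_i\Gamma$ if $\deg(i)>\deg(i+1)$, and $\Gamma$ otherwise. Every threshold graph is obtained from the corresponding $\Gamma_\mu$ by a sequence of these operations.

\subsection{Shifted key polynomials}
For a graph $\Gamma$, let $f_\Gamma$ be the product of $x_i+x_j$ over all edges $ij$, so that a loop at $i$ contributes $2x_i$.

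\begin{definition}
The \emph{shifted key polynomial} of a threshold graph $\Gamma=w\Gamma_\mu$ is
\[
\kappa_\Gamma=\pi_wf_{\Gamma_\mu}.
\]
It is a \emph{$P$-key} or a \emph{$Q$-key polynomial} according as $\Gamma$ is a $P$-graph or a $Q$-graph.
\end{definition}

These are the polynomials $\kappa^P_{w,\mu}$ and $\kappa^Q_{w,\mu}$ of \cite{MS23}. The choice of $w$ does not matter, because the stabilizer of $\Gamma_\mu$ is generated by the $s_i$ it contains, and the corresponding $\pi_i$ fix $f_{\Gamma_\mu}$. Just as for key polynomials, we have $\pi_i\kappa_\Gamma=\kappa_{s_i\circ\Gamma}$. We abbreviate $\supp(\kappa_\Gamma)$ as $\supp(\Gamma)$.

The adjacency matrix of $\Gamma^Q_\mu$ is the Young diagram of a self-conjugate partition. Consequently, taking degree sequences gives a bijection from $Q$-graphs to the \emph{symmetric} weak compositions, namely those that rearrange a self-conjugate partition. If $\alpha$ corresponds to $\Gamma$, then the polynomial $\kappa^Q_\alpha$ of \cite{MS23} is $\kappa_\Gamma$, while $\kappa^P_\alpha$ is the $P$-key polynomial of the graph obtained by erasing the loops of $\Gamma$.

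\begin{example}\label{exa:running}
Let $\mu=31$ and $w=s_2s_1s_3=3142$. Then $\Gamma^Q_\mu=\{11,12,13,22\}$, and $\Gamma=w\Gamma^Q_\mu=\{11,13,33,34\}$ has degree sequence $2031$. From
\[
f_{\Gamma^Q_\mu}=4x_1x_2(x_1+x_2)(x_1+x_3)=4(\kappa_{31}+\kappa_{22}+\kappa_{121})
\]
we get $\kappa_\Gamma=\kappa^Q_{2031}=4(\kappa_{103}+\kappa_{202}+\kappa_{1021})$.
\end{example}

The next theorem collects the results of Marberg and Scrimshaw that our classification relies on. Parts (a) and (c) are \cite[Theorems~2.9 and~2.48]{MS23}.

\begin{theorem}[\cite{MS23}]\label{thm:known}
\leavevmode
\begin{enumerate}
\item[(a)] Every shifted key polynomial is nonzero and key-positive.
\item[(b)] If $w_0$ is the longest element of $S_n$ and $n$ is sufficiently large, then $\pi_{w_0}f_{\Gamma^P_\mu}$ is the Schur $P$-polynomial $P_\mu(x_1,\ldots,x_n)$.
\item[(c)] If $\alpha$ is symmetric and $\alpha_1=0$, then $\kappa^Q_\alpha$ is a scalar multiple of a $P$-key polynomial.
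\end{enumerate}
\end{theorem}

\section{Necessary conditions for equality}\label{sec:main}

Our first task is to find the leading term of $\kappa_\Gamma$. This will rest on a lemma about the last variable, which we will need again later. Let $\Gamma\setminus v$ denote the graph obtained from $\Gamma$ by erasing all the edges at the vertex $v$.

\begin{lemma}\label{lem:last}
Let $\Gamma$ be a threshold graph with all its edges inside $[n]$, and let $d=\deg(n)$. Then $\Gamma\setminus n$ is a threshold graph of the same kind, and $\kappa_\Gamma$ is a polynomial in $x_1,\ldots,x_n$ of degree $d$ in $x_n$. The coefficient of $x_n^d$ is $2\kappa_{\Gamma\setminus n}$ if there is a loop at $n$, and $\kappa_{\Gamma\setminus n}$ otherwise.

Similarly, if $\pos(\delta)\subseteq[n]$, then $\kappa_\delta$ has degree $\delta_n$ in $x_n$, with leading coefficient $\kappa_{(\delta_1,\ldots,\delta_{n-1})}$.
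\end{lemma}

\begin{proof}
By permuting twins, we can write $\Gamma=w\Gamma_\mu$ with $w\in S_n$ in such a way that, for $a=w^{-1}(n)$, the vertices $a+1,\ldots,n$ of $\Gamma_\mu$ have degree less than $d$. We have $w=w's_{n-1}\cdots s_a$ with $w'\in S_{n-1}$, and $\pi_w=\pi_{w'}\pi_{n-1}\cdots\pi_a$.

Suppose that $p\leq d$ and $q<d$. Then $\pi_j(x_j^px_{j+1}^q)$ has degree at most $d$ in $x_{j+1}$, and the coefficient of $x_{j+1}^d$ is $x_j^q$ if $p=d$ and is $0$ otherwise. Now $f_{\Gamma_\mu}$ has degree $d$ in $x_a$, and degree less than $d$ in each of $x_{a+1},\ldots,x_n$. Applying our observation for $j=a,\ldots,n-1$ in turn shows that $\pi_{n-1}\cdots\pi_af_{\Gamma_\mu}$ has degree $d$ in $x_n$. Moreover, its leading coefficient is obtained from the coefficient of $x_a^d$ in $f_{\Gamma_\mu}$ by renaming $x_{a+1},\ldots,x_n$ as $x_a,\ldots,x_{n-1}$.

This leading coefficient is $2f_\Delta$ or $f_\Delta$, according as $a$ has a loop or not, where $\Delta$ is obtained from $\Gamma_\mu$ by deleting the vertex $a$ and lowering the larger labels by one. The graph $\Delta$ is closed downwards, and $w'\Delta=\Gamma\setminus n$. Since $\pi_{w'}$ does not involve $x_n$ and sends $f_\Delta$ to $\kappa_{\Gamma\setminus n}\neq0$, the first assertion follows. The second is proved in the same way, with $x^\lambda$ in place of $f_{\Gamma_\mu}$.
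\end{proof}

Let $\rho(\Gamma)$ be the weak composition whose $j$th entry is the number of edges $ij$ of $\Gamma$ with $i\leq j$.

\begin{proposition}\label{pro:leading}
Let $\Gamma$ be a threshold graph with $l$ loops. If $x^\delta$ appears in $\kappa_\Gamma$, then
\[
\rho(\Gamma)\preceq\delta,
\]
and the coefficient of $x^{\rho(\Gamma)}$ is $2^l$. Consequently, $2^lx^{\rho(\Gamma)}$ is the lexicographically smallest term of $\kappa_\Gamma$, and $\rho(\Gamma)\in\supp(\Gamma)$.
\end{proposition}

\begin{proof}
Fix $k$. For a rational function $g$, let $\ord(g)$ be the order at $z=0$ of $g(zx_1,\ldots,zx_k,x_{k+1},\ldots)$. Write $\Gamma=w\Gamma_\mu$, and let $e(A)$ be the number of edges of $\Gamma_\mu$ inside a set $A$. The first $k$ entries of $\rho(\Gamma)$ sum to $e(w^{-1}[k])$, so we must show that $\ord(\kappa_\Gamma)\geq e(w^{-1}[k])$.

Expanding $\pi_w$ along a reduced expression by means of \eqref{equ:pi} writes $\kappa_\Gamma$ as a sum of terms $g\cdot f_{v\Gamma_\mu}$. Here $v\leq w$ in Bruhat order, and $g$ is a product of fractions of the form $x_p/(x_p-x_q)$. Each such fraction has nonnegative order, while $\ord(f_{v\Gamma_\mu})=e(v^{-1}[k])$. By the tableau criterion for $v^{-1}\leq w^{-1}$, the order-preserving bijection from $w^{-1}[k]$ to $v^{-1}[k]$ does not increase any label. As $\Gamma_\mu$ is closed downwards, this bijection sends edges to edges. Hence $e(v^{-1}[k])\geq e(w^{-1}[k])$, as required.

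To find the coefficient of $x^{\rho(\Gamma)}$, apply Lemma~\ref{lem:last} to the variables $x_n,x_{n-1},\ldots,x_1$ in turn. Finally, the smallest monomial of a key-positive polynomial is $x^\delta$, where $\delta$ is the lexicographically smallest element of its support.
\end{proof}

\begin{remark}
The entries of $\rho(\Gamma)$ are the row counts of the part of the adjacency matrix of $\Gamma$ on or below the diagonal. Thus Proposition~\ref{pro:leading} settles the leading term conjectures of \cite{MS23}, for both the $P$-key and the $Q$-key polynomials. In Example~\ref{exa:running}, we have $\rho(\Gamma)=1021$ and $l=2$.
\end{remark}

As we saw in the introduction, the leading term is not enough to tell shifted key polynomials apart. The following definition supplies the data that we will use instead.

\begin{definition}
Let $\Gamma$ be a threshold graph of nonempty type $\mu=(\mu_1,\ldots,\mu_r)$. Let $t(\Gamma)$ be the largest vertex of maximum degree, and let $S(\Gamma)$ be the set of vertices of positive degree. Define
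\[
T(\Gamma)=\begin{cases} S(\Gamma) & \mbox{if $\Gamma$ is a $Q$-graph,}\\
S(\Gamma)\setminus\{\min S(\Gamma)\} & \mbox{if $\Gamma$ is a $P$-graph,}\end{cases}
\]
and $\trim(\Gamma)=\Gamma\setminus t(\Gamma)$. For $1\leq c\leq r$, let $t_c$, $S_c$ and $T_c$ denote the values of $t$, $S$ and $T$ on $\trim^{c-1}(\Gamma)$. The \emph{profile} of $\Gamma$ is the sequence
\[
(t_1,T_1),\ (t_2,T_2),\ \ldots,\ (t_r,T_r).
\]
The graph with no edges has the empty profile.
\end{definition}

Looking at the vertex $1$ of $\Gamma_\mu$, we see that $t(\Gamma)$ has degree $\mu_1=|T(\Gamma)|$, and that $\trim(\Gamma)$ is a threshold graph of the same kind and of type $(\mu_2,\ldots,\mu_r)$. We also see that $t(\Gamma)$ is joined to every other vertex of $S(\Gamma)$, and has a loop exactly in the $Q$ case. Therefore, a threshold graph of a given kind is determined by the pairs $(t_c,S_c)$.

\begin{example}\label{exa:profiles}
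The $Q$-graph of Example~\ref{exa:running} has profile $(3,\{1,3,4\}),\ (1,\{1\})$. The $P$-graphs $\{12,13,14,24\}$ and $\{12,13,14,34\}$ both have profile $(1,\{2,3,4\}),\ (4,\{4\})$.
\end{example}

The first pair of the profile can be read from two opposite extremes of the support: the elements with the largest entry, and the elements with the most nonzero entries.

\begin{proposition}\label{pro:extremes}
Let $\Gamma$ be a threshold graph of nonempty type $\mu$.
\begin{enumerate}
\item[(a)] The largest entry occurring in an element of $\supp(\Gamma)$ is $\mu_1$, and the last position in which it occurs is $t(\Gamma)$.
\item[(b)] The sets $\pos(\delta)$ for $\delta\in\supp(\Gamma)$ have at most $\mu_1$ elements. One of them is $T(\Gamma)$, and any other with $\mu_1$ elements has a smaller sum than $T(\Gamma)$.
\end{enumerate}
Consequently, $\supp(\Gamma)$ determines $t(\Gamma)$ and $T(\Gamma)$.
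\end{proposition}

\begin{proof}
(a) Fix $j$, and choose $n\geq j$ so that all edges of $\Gamma$ lie inside $[n]$. Applying the operations $s_j\circ,\ldots,s_{n-1}\circ$ in turn to a weak composition carries the largest of its entries in positions $j,\ldots,n$ to position $n$. Using the two parts of Lemma~\ref{lem:last} to compute the degree in $x_n$ of $\pi_{n-1}\cdots\pi_j\kappa_\Gamma$, we get
\[
\max\{\deg(i) : i\geq j\}=\max\{\delta_i : i\geq j,\ \delta\in\supp(\Gamma)\}.
\]
Since this holds for all $j$, (a) follows.

(b) For finite sets $A$ and $B$ of equal size, write $A\leq B$ if $|A\cap[k]|\geq|B\cap[k]|$ for all $k$. We will prove (b) with the stronger conclusion that $\pos(\delta)\leq T(\Gamma)$ whenever $|\pos(\delta)|=\mu_1$.

Suppose first that $\Gamma=\Gamma_\mu$. Then $\pos(\delta)\subseteq[h_1]$ for all $\delta\in\supp(\Gamma)$. By Proposition~\ref{pro:leading}, the support contains $\rho(\Gamma)$, and $\pos(\rho(\Gamma))=T(\Gamma)$. In the $Q$ case, $h_1=\mu_1$ and there is nothing more to prove. In the $P$ case, $T(\Gamma)=[2,\mu_1+1]$ is the greatest $\mu_1$-element subset of $[h_1]=[\mu_1+1]$, so we only have to rule out $\pos(\delta)=[\mu_1+1]$. If such a $\delta$ were in the support, then $\pi_{w_0}\kappa_\delta$ would be a Schur polynomial $s_\nu$ where $\nu$ has $\mu_1+1$ parts. By Theorem~\ref{thm:known}(a) and (b), $s_\nu$ would appear in $P_\mu$. Since $P_\mu$ is a polynomial in the odd power sums \cite[\S III.8]{Mac95}, it is fixed by the involution $\omega$, so it would also contain the Schur function of the conjugate of $\nu$. This is impossible, as $P_\mu$ has degree $\mu_1$ in $x_1$.

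It remains to show that the assertion passes from $\Gamma$ to $s_i\circ\Gamma$. Let $s_i\circ$ act on finite sets through their indicator sequences, so that $\pos(s_i\circ\delta)=s_i\circ\pos(\delta)$ and $S(s_i\circ\Gamma)=s_i\circ S(\Gamma)$. This action commutes with removing the least element of a set. Indeed, it can only replace $i$ by a previously absent $i+1$, and if $i$ was the least element then $i+1$ becomes the least element. Hence $T(s_i\circ\Gamma)=s_i\circ T(\Gamma)$. The action preserves sizes. It also preserves $\leq$, because it leaves $|A\cap[k]|$ unchanged for $k\neq i$, while
\[
|(s_i\circ A)\cap[i]|=\max\bigl(|A\cap[i-1]|,\ |A\cap[i+1]|-1\bigr).
\]
Since $\supp(s_i\circ\Gamma)=s_i\circ\supp(\Gamma)$, the proof is complete.
\end{proof}

To reach the remaining pairs of the profile, we need to know that trimming can be carried out on supports.

\begin{lemma}\label{lem:trim}
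Let $\Gamma$ and $\Delta$ be threshold graphs with at least one edge, not necessarily of the same kind. If $\supp(\Gamma)=\supp(\Delta)$, then $\supp(\trim(\Gamma))=\supp(\trim(\Delta))$.
\end{lemma}

\begin{proof}
By Proposition~\ref{pro:extremes}(a), the two graphs have the same maximum degree $d$, and $t(\Gamma)=t(\Delta)=t$, say. Choose $n$ so that all their edges lie inside $[n]$, and consider the linear operator
\[
L=\pi_t\pi_{t+1}\cdots\pi_{n-1}\,[x_n^d]\,\pi_{n-1}\cdots\pi_{t+1}\pi_t,
\]
where $[x_n^d]$ extracts the coefficient of $x_n^d$. When we apply $L$ to $\kappa_\Gamma$, the operators on the right move the vertex $t$ to position $n$, since all later vertices have smaller degree. By Lemma~\ref{lem:last}, $[x_n^d]$ erases the edges at this vertex, possibly introducing a factor of $2$. The operators on the left return the vertex, which now has degree $0$, to position $t$. Thus $L\kappa_\Gamma$ is a positive multiple of $\kappa_{\trim(\Gamma)}$, and likewise for $\Delta$.

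Each $\delta$ in the common support has $\pos(\delta)\subseteq[n]$ and has no entry larger than $d$. By the second part of Lemma~\ref{lem:last}, $L\kappa_\delta$ is either zero or a key polynomial. Key-positivity now gives $\supp(L\kappa_\Gamma)=\supp(L\kappa_\Delta)$.
\end{proof}

These ingredients combine to give the necessity half of our classification.

\begin{theorem}\label{thm:necessary}
Let $\Gamma$ and $\Delta$ be threshold graphs, not necessarily of the same kind. If $\supp(\Gamma)=\supp(\Delta)$, then $\Gamma$ and $\Delta$ have the same profile.
\end{theorem}

\begin{proof}
The graphs have the same number of edges, since this number is the sum of the entries of any element of the support. We use induction on it, the case of no edges being trivial. Proposition~\ref{pro:extremes} shows that the two profiles begin with the same pair. What remains of them are the profiles of $\trim(\Gamma)$ and $\trim(\Delta)$, and these agree by Lemma~\ref{lem:trim} and the induction hypothesis.
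\end{proof}

\begin{example}
Suppose we are handed only the support $\{103,202,1021\}$ of Example~\ref{exa:running}. The largest entry is $3$, in position $t_1=3$, and the element $1021$ gives $T_1=\{1,3,4\}$. With $n=4$, the operator $L=\pi_3[x_4^3]\pi_3$ kills $\kappa_{202}$ and $\kappa_{1021}$ and sends $\kappa_{103}$ to $\kappa_1$. Thus $t_2=1$ and $T_2=\{1\}$, in agreement with Example~\ref{exa:profiles}.
\end{example}

\section{Sufficient conditions for equality}\label{sec:sufficient}

A $Q$-graph is determined by its profile, since $T_c=S_c$ for all $c$. This is not so for $P$-graphs, and we must show that the vertices $\min S_c$ omitted from the profile have no effect on the polynomial.

Fix a strict partition $\mu$ with $r$ parts. Until the end of the proof of Theorem~\ref{thm:reduced} we work in the $P$ case, and we set $h_0=\infty$. A vertex $j>r$ of $\Gamma_\mu$ has degree equal to the number of $c\in[r]$ with $h_c\geq j$. It will be convenient to record $w\in S_\infty$ by the word $\sigma=w^{-1}(1)\,w^{-1}(2)\cdots$, and to write $K(\sigma)=\pi_wf_{\Gamma_\mu}$. If the letters in positions $i$ and $i+1$ of $\sigma$ increase, then exchanging them replaces $K(\sigma)$ by $\pi_iK(\sigma)$.

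Let us call a triple $(k,a,b)$ \emph{admissible} if
\[
0\leq k<r<a<b=h_{k+1}+1\leq h_k.
\]
For such a triple, let $\sigma_{k,a,b}$ be the word that begins $1,\ldots,k,a,b$ and continues with the remaining letters in increasing order. Then
\begin{equation}\label{equ:tworuns}
K(\sigma_{k,a,b})=(\pi_{k+2}\cdots\pi_{b-1})(\pi_{k+1}\cdots\pi_{a-1})f_{\Gamma_\mu}.
\end{equation}
Let us see what these operators do to a key polynomial $\kappa_\delta$. The right-hand group brings the smallest of $\delta_{k+1},\ldots,\delta_a$ to position $k+1$. The left-hand group then brings the smallest of the entries in positions $k+2,\ldots,b$ to position $k+2$. The result is therefore a key polynomial $\kappa_\varepsilon$ with
\begin{equation}\label{equ:twoentries}
\varepsilon_{k+1}=\min(\delta_{k+1},\ldots,\delta_a)\mbox{\ \ \ and\ \ \ }\varepsilon_{k+2}\leq\delta_b.
\end{equation}

\begin{lemma}\label{lem:symmetric}
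Let $(k,a,b)$ be admissible, and let $\nu=(\mu_{k+1},\ldots,\mu_r)$. If every element of $\supp(\Gamma^P_\nu)$ has a zero among its first $a-k$ entries, then $K(\sigma_{k,a,b})$ is symmetric in $x_{k+1}$ and $x_{k+2}$.
\end{lemma}

\begin{proof}
We have
\[
f_{\Gamma_\mu}=g\cdot f_{\Gamma_\nu}(x_{k+1},x_{k+2},\ldots),\mbox{\ \ where\ \ } g=\prod_{c\leq k}\ \prod_{c<j\leq h_c}(x_c+x_j).
\]
Since $b\leq h_k$, the factor $g$ is symmetric in $x_{k+1},\ldots,x_b$, so it commutes with all the operators in \eqref{equ:tworuns}. Expand the other factor into key polynomials in the variables $x_{k+1},x_{k+2},\ldots$. By the hypothesis and \eqref{equ:twoentries}, with all indices lowered by $k$, the operators send each of these to a key polynomial in the same variables whose index has first entry $0$. Such a key polynomial is symmetric in its first two variables.
\end{proof}

We next show that the hypothesis of Lemma~\ref{lem:symmetric} always holds. The proof uses the lemma itself, in a case where the hypothesis is already known.

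\begin{lemma}\label{lem:zero}
For every strict partition $\mu$ with $r$ parts, each $\delta\in\supp(\Gamma^P_\mu)$ has a zero among its first $r+1$ entries.
\end{lemma}

\begin{proof}
Since $\delta$ is eventually zero, it suffices to show that
\[
\min(\delta_1,\ldots,\delta_a)\leq\delta_{a+1}\mbox{\ \ for all $a>r$}.
\]
If $a$ and $a+1$ are twins in $\Gamma_\mu$, then $f_{\Gamma_\mu}$ is symmetric in $x_a$ and $x_{a+1}$, and so $\delta_a\leq\delta_{a+1}$.

Otherwise, let $k=\deg(a+1)<\deg(a)$. Then $k<r$ and $h_{k+1}=a<h_k$, so $(k,a,a+1)$ is admissible. With $\nu$ as in Lemma~\ref{lem:symmetric}, we have $a-k=\nu_1+1$. By Proposition~\ref{pro:extremes}(b), no element of $\supp(\Gamma^P_\nu)$ has this many nonzero entries. Hence Lemma~\ref{lem:symmetric} applies, and every $\varepsilon$ in the support of $K(\sigma_{k,a,a+1})$ satisfies $\varepsilon_{k+1}\leq\varepsilon_{k+2}$. Now \eqref{equ:twoentries} gives $\min(\delta_{k+1},\ldots,\delta_a)\leq\delta_{a+1}$.
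\end{proof}

We can now describe the move that accounts for all equalities among $P$-key polynomials.

\begin{proposition}\label{pro:exchange}
Let $(k,a,b)$ be admissible, and let $\tau$ be a word in which $a$ and $b$ both precede all the other letters of $[k+1,b]$. If $\overline\tau$ is obtained from $\tau$ by exchanging $a$ and $b$, then $K(\tau)=K(\overline\tau)$.
\end{proposition}

\begin{proof}
We may assume that $a$ precedes $b$ in $\tau$. Let $\sigma=\sigma_{k,a,b}$. Since $a-k\geq(r-k)+1$, Lemma~\ref{lem:zero} for the partition $\nu$ supplies the hypothesis of Lemma~\ref{lem:symmetric}. Thus $K(\overline\sigma)=\pi_{k+1}K(\sigma)=K(\sigma)$.

Every pair of letters that is inverted in $\sigma$ is also inverted in $\tau$. By the description of weak order in terms of inversions, we can pass from $\sigma$ to $\tau$ by repeatedly exchanging adjacent increasing letters. The pairs exchanged are those that are inverted in $\tau$ but not in $\sigma$. So if such a pair includes $a$ or $b$, then its other letter lies outside $[k+1,b]$, and is either smaller than both $a$ and $b$ or larger than both. It follows that the same sequence of exchanges of positions takes $\overline\sigma$ to $\overline\tau$, and again only exchanges increasing letters. One product of operators $\pi_i$ therefore sends $K(\sigma)$ to $K(\tau)$ and $K(\overline\sigma)$ to $K(\overline\tau)$.
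\end{proof}

Applying this move as often as possible leads to a normal form. Given a $P$-graph, let $R_1$ be the set of all positive integers, and let $R_c=S_{c-1}\setminus\{t_{c-1}\}$ for $2\leq c\leq r$. Note that $S_c\subseteq R_c$.

\begin{definition}
A $P$-graph is \emph{reduced} if, for each $c\in[r]$, either $\min S_c\in\{t_c,\ldots,t_r\}$ or $\min S_c=\min R_c$.
\end{definition}

\begin{theorem}\label{thm:reduced}
Every $P$-key polynomial equals $\kappa_\Gamma$ for exactly one reduced $P$-graph $\Gamma$. Moreover, $P$-graphs with the same profile have the same $P$-key polynomial.
\end{theorem}

\begin{proof}
We first check that a reduced $P$-graph is determined by its profile. It suffices to find $\min S_c$ for $c=1,\ldots,r$ in turn. The vertices $t_c,\ldots,t_r$ all lie in $S_c$. If one of them is missing from $T_c$, then that vertex is $\min S_c$. If not, then $\min S_c$ is none of them, so it equals $\min R_c$, which we already know.

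Now let $\Gamma=w\Gamma_\mu$ be any $P$-graph. We can choose $w$ so that $w(c)=t_c$ for all $c\in[r]$. Indeed, suppose that this has been arranged for $1,\ldots,c-1$. Then $w(c)$ and $t_c$ both have maximum degree in $\trim^{c-1}(\Gamma)$, and both are joined to $t_1,\ldots,t_{c-1}$ in $\Gamma$. They are therefore equal or twins in $\Gamma$, and we may exchange them. With this choice of $w$, we have
\[
S_c=w[c,h_c]\mbox{\ \ \ and\ \ \ }R_c=w[c,h_{c-1}].
\]

Suppose that $\Gamma$ fails the condition for being reduced at $c$. Then $\min S_c=w(a)$ with $r<a\leq h_c$, and $\min R_c=w(b)<w(a)$ with $h_c<b\leq h_{c-1}$. All vertices of $\Gamma_\mu$ in this last range have degree $c-1$, so by permuting twins we may take $b=h_c+1$. The triple $(c-1,a,b)$ is then admissible, and $a$ and $b$ precede the other letters of $[c,b]$ in the word of $w$. By Proposition~\ref{pro:exchange}, exchanging the vertices $w(a)$ and $w(b)$ of $\Gamma$ does not change $\kappa_\Gamma$. It does decrease $\sum_i i\deg(i)$, since the vertex of larger degree moves to the smaller position. After finitely many such steps, we reach a reduced $P$-graph with the same polynomial as $\Gamma$, and hence with the same profile by Theorem~\ref{thm:necessary}.

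Two $P$-graphs with the same profile thus lead to the same reduced graph, and so have the same polynomial. Two reduced graphs with the same polynomial have the same profile by Theorem~\ref{thm:necessary}, and so they are equal.
\end{proof}

\begin{example}
The $P$-graph with a single edge $ij$, where $i<j$, has profile $(j,\{j\})$ and polynomial $x_1+\cdots+x_j$. It is reduced when $i=1$. The two $P$-graphs of Example~\ref{exa:profiles} both have polynomial
\[
(x_1+x_2)(x_1+x_3)(x_1+x_4)(x_2+x_3+x_4),
\]
and the first of them is the reduced one.
\end{example}

Putting Theorems~\ref{thm:necessary} and~\ref{thm:reduced} together, we obtain a single statement that covers both families.

\begin{corollary}\label{cor:classification}
Let $\Gamma$ and $\Delta$ be threshold graphs, not necessarily of the same kind. The following are equivalent:
\begin{itemize}
\item $\kappa_\Gamma$ is a scalar multiple of $\kappa_\Delta$;
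\item $\supp(\Gamma)=\supp(\Delta)$;
\item $\Gamma$ and $\Delta$ have the same profile.
\end{itemize}
For graphs of the same kind, these conditions are also equivalent to $\kappa_\Gamma=\kappa_\Delta$.
\end{corollary}

\begin{proof}
The first condition implies the second, and the second implies the third by Theorem~\ref{thm:necessary}. Suppose that the profiles agree. If both graphs are $Q$-graphs, then $\Gamma=\Delta$. If both are $P$-graphs, then $\kappa_\Gamma=\kappa_\Delta$ by Theorem~\ref{thm:reduced}.

Finally, suppose that $\Gamma$ is a $Q$-graph and $\Delta$ is a $P$-graph, each with at least one edge. Then $S(\Gamma)=T(\Gamma)=T(\Delta)$ does not contain $1$. By Theorem~\ref{thm:known}(c), $\kappa_\Gamma$ is a multiple of $\kappa_{\Delta'}$ for some $P$-graph $\Delta'$. By Theorem~\ref{thm:necessary}, $\Delta'$ has the same profile as $\Gamma$ and $\Delta$, and so $\kappa_{\Delta'}=\kappa_\Delta$.
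\end{proof}

\section{Special cases}\label{sec:specialcases}

\subsection{Comparing two $Q$-key polynomials}

Since a $Q$-graph is determined by its profile, Theorem~\ref{thm:necessary} proves \cite[Conjecture~2.19]{MS23}, and does so under a hypothesis weaker than equality.

\begin{corollary}\label{cor:distinct}
Let $\alpha$ and $\beta$ be symmetric weak compositions. If $\kappa^Q_\alpha=\kappa^Q_\beta$, or even if $\supp(\kappa^Q_\alpha)=\supp(\kappa^Q_\beta)$, then $\alpha=\beta$.
\end{corollary}

This can be upgraded to a statement about positivity. Let $u(\delta)$ be the shortest permutation taking a partition $\lambda$ to its rearrangement $\delta$. Define $\overline\pi_w$ from the operators $\overline\pi_i=\pi_i-1$ just as $\pi_w$ was defined from the $\pi_i$, so that $\pi_w=\sum_{v\leq w}\overline\pi_v$ \cite{LS90}. The \emph{atoms} $\overline\kappa_\delta=\overline\pi_{u(\delta)}x^\lambda$ form another basis of the polynomial ring, and we call a nonnegative combination of them \emph{atom-positive}. We have that $\pi_i\overline\kappa_\delta$ equals $\overline\kappa_\delta+\overline\kappa_{s_i\delta}$, $\overline\kappa_\delta$ or $0$ according as $\delta_i$ is greater than, equal to or less than $\delta_{i+1}$. Thus $\pi_i$ preserves atom-positivity. It is shown in \cite[Theorem~2.9]{MS23} that $\overline\pi_vf_{\Gamma_\mu}$ is atom-positive for every $v$.

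\begin{corollary}
Let $\alpha$ and $\beta$ be rearrangements of the same self-conjugate partition. Then $\kappa^Q_\alpha-\kappa^Q_\beta$ is atom-positive if and only if $u(\beta)\leq u(\alpha)$ in Bruhat order.
\end{corollary}

\begin{proof}
If $u(\beta)\leq u(\alpha)$, then the difference is a sum of polynomials $\overline\pi_vf_{\Gamma_\mu}$, and so is atom-positive.

For the converse, fix $n$ with $\pos(\alpha)\cup\pos(\beta)\subseteq[n]$, and use downward induction on the length of $u(\beta)$. If $\beta_1\leq\cdots\leq\beta_n$, then $u(\alpha)\leq u(\beta)$. In this case the difference and its negative are both atom-positive, so the difference is zero, and $\alpha=\beta$ by Corollary~\ref{cor:distinct}.

Otherwise, choose $i<n$ with $\beta_i>\beta_{i+1}$. Applying $\pi_i$ and the induction hypothesis gives
\[
u(\beta)<s_iu(\beta)=u(s_i\beta)\leq u(s_i\circ\alpha).
\]
If $s_i\circ\alpha=\alpha$, we are done. If not, then $u(s_i\circ\alpha)=s_iu(\alpha)>u(\alpha)$, and $u(\beta)\leq u(\alpha)$ follows from the lifting property of Bruhat order.
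\end{proof}

\subsection{Comparing a $Q$-key polynomial with a $P$-key polynomial}

We close with the converse of Theorem~\ref{thm:known}(c), which settles \cite[Conjecture~2.49]{MS23}.

\begin{corollary}
Let $\alpha$ be a symmetric weak composition. Then $\kappa^Q_\alpha$ is a scalar multiple of a $P$-key polynomial if and only if $\alpha_1=0$. When $\alpha_1>0$, no $P$-key polynomial even has the same support as $\kappa^Q_\alpha$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:known}(c), only the last assertion needs proof. If $\alpha_1>0$, then the $Q$-graph $\Gamma$ with degree sequence $\alpha$ has $1\in T(\Gamma)$. For a $P$-graph $\Delta$ with at least one edge, the set $T(\Delta)$ is obtained by removing the least element from a set of positive integers, so it cannot contain $1$. The profiles differ, and Theorem~\ref{thm:necessary} applies.
\end{proof}

For example, the $Q$-graph $\{22,23\}$ and the $P$-graph $\Delta=\{12,23\}$ both have profile $(2,\{2,3\})$, and indeed $\kappa^Q_{021}=2(\kappa_{02}+\kappa_{011})=2\kappa_\Delta$.

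\begin{thebibliography}{9}

\bibitem{BB05}
A.~Bj\"orner and F.~Brenti.
\newblock {\em Combinatorics of Coxeter Groups}, volume 231 of {\em Graduate Texts in Mathematics}.
\newblock Springer, New York, 2005.

\bibitem{Dem74}
M.~Demazure.
\newblock Une nouvelle formule des caract\`eres.
\newblock {\em Bull. Sci. Math. (2)}, 98:163--172, 1974.

\bibitem{LS90}
A.~Lascoux and M.-P. Sch\"utzenberger.
\newblock Keys \& standard bases.
\newblock In {\em Invariant Theory and Tableaux}, volume~19 of {\em IMA Vol. Math. Appl.}, pages 125--144. Springer, New York, 1990.

\bibitem{Mac95}
I.~G. Macdonald.
\newblock {\em Symmetric Functions and Hall Polynomials}.
\newblock Oxford University Press, second edition, 1995.

\bibitem{MP95}
N.~V.~R. Mahadev and U.~N. Peled.
\newblock {\em Threshold Graphs and Related Topics}, volume~56 of {\em Annals of Discrete Mathematics}.
\newblock North-Holland, Amsterdam, 1995.

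\bibitem{MS23}
E.~Marberg and T.~Scrimshaw.
\newblock Key and Lascoux polynomials for symmetric orbit closures.
\newblock arXiv:2302.04226.

\bibitem{McN08}
P.~R.~W. McNamara.
\newblock Necessary conditions for Schur-positivity.
\newblock {\em J. Algebraic Combin.}, 28:495--507, 2008.

\bibitem{RS95}
V.~Reiner and M.~Shimozono.
\newblock Key polynomials and a flagged Littlewood--Richardson rule.
\newblock {\em J. Combin. Theory Ser. A}, 70:107--143, 1995.

\bibitem{WY17}
B.~J. Wyser and A.~Yong.
\newblock Polynomials for symmetric orbit closures in the flag variety.
\newblock {\em Transform. Groups}, 22:267--290, 2017.

\end{thebibliography}

\end{document}
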